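\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dive}{div}

\title{\textbf{Exact breathers for the $\phi^4$ equations\\ with small decaying potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the focusing cubic Klein--Gordon equation and the double-well $\phi^4$ equation with a
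potential, and we prove that a small decaying potential can remove the radiation of all the harmonics at
once. For the cubic equation on the line and for every frequency below the mass, we give an analytic,
exponentially decaying potential and an exponentially localized breather, both explicit up to a
quadrature. For small amplitude the potential is of fourth order in the amplitude and has no bound
states. We also construct breathers for the cubic equation in the plane, and exponentially localized
breathers for the double-well equation in dimensions one, two and three. To our knowledge these are the
first finite-energy breathers of a real scalar Klein--Gordon equation with a polynomial nonlinearity and a
decaying potential.
\end{abstract}

\tableofcontents

\section{Introduction}

A time-periodic solution of a nonlinear wave equation in general contains infinitely many multiples of
its frequency. On the whole space all but finitely many of them lie in the continuous spectrum, and each
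one can carry energy to infinity. For the solution to be localized, infinitely many radiation amplitudes
must vanish together. This happens for the sine-Gordon equation \cite{AKNS}, which is integrable. Whether it
can happen for polynomial nonlinearities is an old question.

The two standard test cases are both known as the $\phi^4$ model. With a potential $V:\R^d\to\R$ they are
the \emph{cubic equation}
\begin{equation}\label{cubic}
u_{tt}-\Delta u+u+V(x)u-u^3=0
\end{equation}
and the \emph{double-well equation}
\begin{equation}\label{well}
\eta_{tt}-\Delta\eta+2\eta+V(x)\eta+3\eta^2+\eta^3=0 .
\end{equation}
For $V=0$ the latter is $\phi_{tt}-\Delta\phi-\phi+\phi^3=0$, written for $\phi=1+\eta$.

\begin{defi}[\textbf{Breather}]
A \emph{breather} is a smooth real solution which is periodic and non-constant in $t$, and is bounded,
together with its time derivative, in $H^1(\R^d)\times L^2(\R^d)$.
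\end{defi}

For $V=0$ and $d=1$, small breathers exist as formal series \cite{DHN}, but Segur and Kruskal \cite{SK}
found, by asymptotics beyond all orders, that they radiate. On the rigorous side, there are small
solutions with exponentially small tails \cite{Lu}; the sine-Gordon breathers are rigid \cite{D,BMW};
there are no small odd breathers \cite{KMM}; and generic odd analytic nonlinearities have no small
single-bump breathers \cite{GGSZ}. The shape that small breathers would need to have is described in
refs.~\cite{KM1,KM2}.

For decaying potentials the known results are also negative. Sigal \cite{Si} showed that the periodic
solutions of the linear equation are destroyed by a generic nonlinearity. Soffer and Weinstein \cite{SW}
proved that small solutions decay if a Fermi golden rule holds; see refs.~\cite{BC,CMS} for extensions.
These theorems assume that some radiation amplitude is non-zero, and they leave open whether an
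exceptional potential can make all of them vanish. The existence results closest to ours give up either
the decay of the coefficients or the finiteness of the energy. They provide:
\begin{itemize}\itemsep0em
\item breathers in periodic media with discontinuous or singular coefficients, tailored so that every odd
harmonic falls in a spectral gap \cite{BCLS,HR};
\item breathers in local perturbations of such media, under the same gap condition \cite{HOR};
\item weakly localized solutions in dimension $d\ge2$, whose radiation tails are not required to be square
integrable \cite{Sch,MS}.
\end{itemize}

In this paper we show that exceptional potentials exist. Informally:

\begin{quote}
\textit{Both $\phi^4$ equations have exact breathers for suitable smooth, decaying and arbitrarily small
potentials, although infinitely many harmonics of these breathers lie in the continuous spectrum.}
\end{quote}

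For the cubic equation on the line we can write down both the potential and the solution.

\begin{theorem}[\textbf{Cubic equation on the line}]\label{main1}
Let $d=1$, $\om\in(0,1)$ and $\ka=\sqrt{1-\om^2}$. The solution $T$ of
\begin{equation}\label{ode}
(\om^2+3T'^2)\,T''=\frac{6(\om^2+T'^2)^2}{\sinh 2T},\qquad T'(0)=0,\qquad \tanh T(0)=\om e^{\ka^2/3},
\end{equation}
is global, even, positive and analytic. Set $B=\sqrt{8(\om^2+T'^2)}$ and
\begin{equation}\label{explicit}
V=\frac{B''}{B}+\frac{B^2}{8}\bigl(1+3\sech^2T\bigr)-1,\qquad
u(x,t)=\frac{B\cosh T\,\cos\om t}{\sinh^2T+\cos^2\om t}.
\end{equation}
Then $u$ is a breather of \eqref{cubic}, and the following holds.
\begin{enumerate}\itemsep0em
\item $V$ and all its derivatives are $O(e^{-2\ka|x|})$, and $u$ and all its derivatives are $O(e^{-\ka|x|})$.
\item There are constants $C_n$ such that, for all small $\ka$ and all $n\ge0$,
\begin{equation}\label{small}
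|V^{(n)}(x)|\le C_n\ka^{4+n}e^{-\ka|x|},\qquad
\bigl|u(x,t)-\sqrt{8/3}\,\ka\sech(\ka x)\cos\om t\bigr|\le C_0\ka^3 .
\end{equation}
\item If $\om^2\ge3/4$, then $-\partial_x^2+V$ has no eigenvalues and no resonance at zero.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Cubic equation in the plane}]\label{main2}
Let $d=2$. For every $T_0\ge1$ there is a smooth radial potential, with $V=O(|x|^{-2})$ and
$\sup|V|\le Ce^{-2T_0}$, such that \eqref{cubic} has a breather of frequency $1$. Here $C$ is an absolute
constant.
\end{theorem}

For the double-well equation we need the \emph{ground state} $w$, that is the positive radial decaying
solution of
\begin{equation}\label{gs}
-\Delta w+\tfrac94\,w=90\,w^{7/3}\qquad\text{in }\R^d,\quad d=1,2,3 .
\end{equation}
For $d=1$ one has $w^{2/3}=\sech(\cdot)/\sqrt{24}$.

\begin{theorem}[\textbf{Double-well equation}]\label{main3}
Let $d\in\{1,2,3\}$. There are $\e_0,C>0$ such that, for all $\e\in(0,\e_0)$, there is a smooth radial
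potential $V$ for which \eqref{well} has a breather of frequency $\om=\sqrt{2-\e^2}$, with
\begin{equation}\label{shape}
\bigl|\eta(x,t)-4\e\,w(\e x)^{2/3}\cos\om t\bigr|\le C\e^2e^{-\e|x|}.
\end{equation}
The functions $\eta,\eta_t,\nabla\eta$ are $O(e^{-\e|x|})$. Moreover:
\begin{enumerate}\itemsep0em
\item if $d=1$, then $|V(x)|\le C\e^4e^{-\e|x|}$;
\item if $d=2,3$, then $|V(x)|\le C\e^2$ and $\bigl|V(x)+\dfrac{(d-1)\,\e}{3|x|}\bigr|\le \dfrac{C}{|x|^2}$.
\end{enumerate}
\end{theorem}

\begin{rmk}
For $d=1$ the potentials are small in every $W^{n,p}(\R)$ in Theorem \ref{main1}, and in every $L^p(\R)$
in Theorem \ref{main3}. They are much smaller than the nonlinear shift of the squared frequency, which is
$\ka^2$ or $\e^2$. Thus the oscillations that radiate according to ref.~\cite{SK} become exact after a
perturbation which does not affect their shape to leading order.
\end{rmk}

\begin{rmk}
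In none of the three theorems does $-\Delta+V$ have a positive eigenvalue, by the Kato--Agmon--Simon theorem
\cite[Theorem XIII.58]{RS}. So the high harmonics are trapped neither by gaps nor by embedded
eigenvalues. In item 3 of Theorem \ref{main1} not even the first harmonic comes from a bound state.
\end{rmk}

\begin{rmk}
The potential depends on the breather, and for each potential we obtain one breather, up to symmetries.
There is therefore no conflict with decay theorems for small data and a fixed potential. We do not settle
the case $V=0$, nor the cubic equation in $\R^3$ studied in ref.~\cite{SW}, nor the defocusing cubic
equation. In item 2 of Theorem \ref{main3} the potential is long-range.
\end{rmk}

Our strategy is to prescribe the frequency and to treat the potential as an unknown, as one does with the
counterterms in Moser's approach to invariant tori \cite{Mo}. We do not tune the radiation amplitudes
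one by one. Instead we look for a solution which is rational in $e^{i\om t}$, with simple poles at a
distance $T(x)/\om$ from the real $t$-axis. Then all the harmonics are governed by the single function
$T$, and the equation reduces to finitely many conditions, exactly as many as the unknown functions once
$V$ is counted among them. Matching finitely many singular terms is the idea of the truncated Painlev\'e
expansions \cite{WTC,CT}, and the time dependence we use for \eqref{well} recalls that of the
Kuznetsov--Ma solution of the cubic Schr\"odinger equation \cite{Ma}. What is new is that one free
potential closes the system, and that the closed system has global localized solutions.

\section{Setting and plan of the proof}\label{plan}

Here we state the intermediate results and deduce the three theorems from them. Throughout, $C$ denotes
constants which do not depend on $\ka$, $T_0$ or $\e$.

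\subsection{First step: the potential as a counterterm}

For $\theta\in\R$ and $T>0$ set
\begin{align}
U(\theta,T)&=\frac{\cosh T\cos\theta}{\sinh^2T+\cos^2\theta}=2\sum_{n\ge0}(-1)^ne^{-(2n+1)T}\cos(2n+1)\theta,\label{U}\\
P(\theta,T)&=\frac{\sinh T}{\cosh T-\cos\theta}=1+2\sum_{n\ge1}e^{-nT}\cos n\theta .\label{P}
\end{align}
Note that $U=\operatorname{Re}\sec(\theta+iT)$ and that $P$ is the Poisson kernel. Both are harmonic in
$(\theta,T)$. The next two results are proved in Section \ref{poles}.

\begin{prop}\label{red1}
Let $\om>0$ and let $T:\R^d\to(0,\infty)$ be smooth. Set $\Om=\om^2+|\nabla T|^2$ and $B=\sqrt{8\Om}$. If
\begin{equation}\label{prof}
\dive(\Om\nabla T)=\frac{6\,\Om^2}{\sinh2T},
\end{equation}
then $u=B\,U(\om t,T)$ solves \eqref{cubic} with
\begin{equation}\label{V1}
V=\frac{\Delta B}{B}+\Phi,\qquad \Phi=\Om-1+3\,\Om\sech^2T .
\end{equation}
\end{prop}

\begin{prop}\label{red2}
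Let $\om>0$ and let $T:\R^d\to(0,\infty)$ and $\delta,V:\R^d\to\R$ be smooth. Set
$\beta=\sqrt{(\om^2+|\nabla T|^2)/2}$ and $\rho=1-\delta-\beta\coth T$. If
\begin{subequations}\label{sys}
\begin{align}
&\dive(\beta^2\nabla T)=6\beta^3\rho,\label{sysa}\\
&V=\frac{\Delta\beta}{\beta}+1-\beta^2-\frac{3\beta^2}{\sinh^2T}-3\rho^2,\label{sysb}\\
&-\Delta\delta+\delta(1-\delta)(2-\delta)=(2-\delta)V,\label{sysc}
\end{align}
\end{subequations}
then $\eta=\delta-2+2\beta P(\om t,T)$ solves \eqref{well}.
\end{prop}

We call \eqref{prof} the \emph{profile equation} and \eqref{sys} the \emph{profile system}.

\subsection{Second step: the profile equation}

For $d=1$, \eqref{prof} is the differential equation in \eqref{ode}, and \eqref{V1} is the potential in
\eqref{explicit}. The following two results are proved in Section \ref{cubicsec}.

\begin{prop}\label{line}
In the setting of Theorem \ref{main1}, $T$ is global, even and analytic, $T\ge T(0)>0$, and $T-\ka|x|$ is
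bounded. The functions $1-\Om$, $T^{(n)}$ for $n\ge2$, and $V^{(n)}$ for $n\ge0$ are $O(e^{-2\ka|x|})$.
Moreover:
\begin{enumerate}\itemsep0em
\item for small $\ka$ the first bound in \eqref{small} holds, $0<1-\Om\le\ka^2$, and
$|\sech T-\ka\sech(\ka x)/\sqrt3|\le C\ka^3$;
\item if $\om^2\ge3/4$, then $\Phi>0$ on $\R$.
\end{enumerate}
\end{prop}

\begin{prop}\label{plane}
Let $d=2$, $\om=1$ and $T_0\ge1$. Then \eqref{prof} has a smooth radial solution $T\ge T(0)=T_0$, with
bounded first and second derivatives, such that $e^{-T}=O(|x|^{-1-\vartheta})$ for some $\vartheta>0$. The
potential \eqref{V1} satisfies $V=O(|x|^{-2})$ and $\sup|V|\le Ce^{-2T_0}$.
\end{prop}

\subsection{Third step: the profile system}

The system \eqref{sys} is solved in Section \ref{wellsec}, for frequencies close to the mass.

\begin{prop}\label{system}
Let $d\in\{1,2,3\}$ and $\om^2=2-\e^2$, with $\e>0$ small. Then \eqref{sys} has a smooth radial solution
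$(T,\delta,V)$ such that:
\begin{enumerate}\itemsep0em
\item $T\ge1$ and $e^{-T(x)}=\e\,w(\e x)^{2/3}\,(1+O(\e^2))$, uniformly in $x$ and $\e$;
\item $|\nabla T|^2+|D^2T|+|\delta|\le C\e^2$, and $\delta\to0$, $\beta\to1$ as $|x|\to\infty$;
\item $V$ satisfies the bounds in Theorem \ref{main3}.
\end{enumerate}
\end{prop}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{red1} and \ref{line}, $u$ solves \eqref{cubic}. Item 1 follows from Proposition
\ref{line} and the series \eqref{U}, which also shows that $u$ is not constant in $t$. Item 2 follows from
item 1 of Proposition \ref{line}, since $U=\sech T\cos\theta/(1-\sech^2T\sin^2\theta)$.

For item 3, let $\psi$ be a bounded real solution of $-\psi''+V\psi=E\psi$ with $E\le0$, and set
$\chi=\psi/B$. By \eqref{V1}, $(B^2\chi')'=(\Phi-E)B^2\chi$, and so
\[
\bigl(B^2(\chi^2)'\bigr)'=2B^2\chi'^2+2(\Phi-E)B^2\chi^2\ge0 .
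\]
Thus $\chi^2$ is a bounded convex function of the variable $\int_0^xB^{-2}$, which ranges over $\R$. It is
then constant, and $\Phi>0$ forces $\chi=0$. This excludes negative eigenvalues and a resonance or an
eigenvalue at zero. There are no positive eigenvalues because $V\in L^1(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Combine Propositions \ref{red1} and \ref{plane}. By \eqref{U}, the functions $u$, $u_t$ and $\nabla u$ are
$O(e^{-T})=O(|x|^{-1-\vartheta})$, hence bounded in $L^2(\R^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Propositions \ref{red2} and \ref{system} give a solution $\eta=\bar\eta+\zeta$, where
\[
\bar\eta=\delta+2(\beta-1),\qquad \zeta=2\beta(P-1).
\]
By \eqref{P}, $\zeta$ has zero time average, and $|\zeta|+|\zeta_t|+|\nabla\zeta|\le Ce^{-T}$. So far we only know
that $\bar\eta=O(\e^2)$ and that $\bar\eta\to0$ at infinity. Averaging \eqref{well} over a period gives
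\begin{equation}\label{mean}
(-\Delta+W)\bar\eta=-3(1+\bar\eta)\langle\zeta^2\rangle-\langle\zeta^3\rangle,\qquad
W=V+(1+\bar\eta)(2+\bar\eta).
\end{equation}
For small $\e$ one has $1\le W\le3$, and the right-hand side is bounded by $Ce^{-2T}$. Since
$\Delta e^{-2T}=(4|\nabla T|^2-2\Delta T)e^{-2T}$, we also have $(-\Delta+W)e^{-2T}\ge e^{-2T}/2$. Both
$\bar\eta$ and $e^{-2T}$ vanish at infinity, so the maximum principle yields $|\bar\eta|\le Ce^{-2T}$.
Therefore
\[
|\eta-4\beta e^{-T}\cos\om t|\le Ce^{-2T}.
\]
Now \eqref{shape} follows from Proposition \ref{system} and the bound $w(X)^{2/3}\le Ce^{-|X|}$, which is a
consequence of \eqref{asym} below. The decay of $\nabla\bar\eta$ follows from \eqref{mean} by interior
gradient estimates.
\end{proof}

\section{Some remarks on the method}

The comments in this section are not used in the proofs.

\subsection{Counting equations and unknowns}

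The derivatives of the Poisson kernel with respect to $T$ are polynomials in the kernel itself. If
$\eta$ is affine in $P$, the left-hand side of \eqref{well} is therefore a cubic polynomial in $P$. Its four
coefficients must vanish, and we have four functions $T,\beta,\delta,V$ at our disposal. For \eqref{cubic}
there are three conditions and three functions $T,B,V$. With $V$ prescribed, both systems would be
overdetermined by one equation. The $n$-th harmonic of the solution is proportional to $e^{-nT(x)}$, so
all the radiation is absent as soon as $T\to\infty$.

\subsection{The role of the dimension}

Exponential localization means $T\approx\e|x|$ for large $|x|$, and hence $\Delta T\approx(d-1)\e/|x|$. In
\eqref{prof} nothing can balance this term when $d\ge2$, which is why the breathers of Theorem \ref{main2}
decay only algebraically. In \eqref{sys}, far from the origin, one has $\delta\approx V$,
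$\rho\approx-\delta/2$ and $\Delta T\approx-3V$. This is the origin of the Coulomb tail in Theorem
\ref{main3}.

\subsection{Organization of the remaining sections}

Section \ref{poles} contains the algebra behind Propositions \ref{red1} and \ref{red2}. In Section
\ref{cubicsec} we solve the profile equation by means of a first integral. In Section \ref{wellsec} we solve
the profile system as a singular perturbation of \eqref{gs}. Two lemmata on the ground state are proved in
Appendix \ref{app}.

\section{Reduction to the profile equations}\label{poles}

If $F(\theta,T)$ is harmonic and $b(x)>0$, then, with $\Om=\om^2+|\nabla T|^2$,
\begin{equation}\label{box}
(\partial_t^2-\Delta)\bigl[b\,F(\om t,T)\bigr]
=-b\,\Om\,F_{TT}-\frac{\dive(b^2\nabla T)}{b}\,F_T-(\Delta b)\,F .
\end{equation}

\begin{proof}[Proof of Proposition \ref{red1}]
Let $f_\pm=\sec(\theta\pm iT)$ and $\mathcal D=\sinh^2T+\cos^2\theta$, so that $f_++f_-=2U$ and
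$f_+f_-=1/\mathcal D$. Since $\sec''=2\sec^3-\sec$, we have $f_+^3+f_-^3=U_{\theta\theta}+U=-U_{TT}+U$. Hence
\[
8U^3=-U_{TT}+U+\frac{6U}{\mathcal D}.
\]
Differentiating \eqref{U} gives $U_T=U\tanh T-U\sinh(2T)/\mathcal D$, that is
$U/\mathcal D=\frac12U\sech^2T-U_T/\sinh2T$. Therefore
\[
-U_{TT}=8U^3-(1+3\sech^2T)\,U+\frac{6\,U_T}{\sinh2T}.
\]
Inserting this in \eqref{box}, with $b=B$, we obtain
\[
u_{tt}-\Delta u=8B\Om\,U^3-\bigl[\Delta B+B\Om(1+3\sech^2T)\bigr]U
+\frac B\Om\Bigl[\frac{6\,\Om^2}{\sinh2T}-\dive(\Om\nabla T)\Bigr]U_T .
\]
The first term is $u^3$, because $B^2=8\Om$. The second is $-(1+V)u$ by \eqref{V1}, and the third vanishes by
\eqref{prof}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red2}]
Let $c=\coth T$. From \eqref{P} one finds
\[
P_T=cP-P^2,\qquad P_{TT}=P-3cP^2+2P^3 .
\]
We use \eqref{box} with $b=2\beta$ and $\Om=2\beta^2$. Setting $K=2\dive(\beta^2\nabla T)/\beta$, we get
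\[
\eta_{tt}-\Delta\eta=-\Delta\delta-2(\Delta\beta)P-K(cP-P^2)-4\beta^3(P-3cP^2+2P^3).
\]
With $a=1-\delta$ one has $1+\eta=2\beta P-a$, so that
\[
2\eta+3\eta^2+\eta^3=8\beta^3P^3-12a\beta^2P^2+2\beta(3a^2-1)P+a(1-a^2).
\]
Add the two expressions and $V\eta=2\beta VP+(\delta-2)V$. The terms in $P^3$ cancel. The coefficient of
$P^2$ is $K-12\beta^2\rho$, which vanishes by \eqref{sysa}. The coefficient of $P$, divided by $2\beta$, is then
\[
V-\frac{\Delta\beta}{\beta}-6\beta c\rho-2\beta^2+3a^2-1
=V-\frac{\Delta\beta}{\beta}+3\rho^2+3\beta^2c^2-2\beta^2-1,
\]
because $a=\rho+\beta c$. It vanishes by \eqref{sysb}. The remaining term vanishes by \eqref{sysc}.
\end{proof}

\section{The profile equation}\label{cubicsec}

Let $T$ be a radial solution of \eqref{prof}, and write $p=T'$ for its derivative in $r=|x|$ (in $x$, if
$d=1$). Then
\begin{equation}\label{rad}
(3\Om-2\om^2)\,p'=\frac{6\,\Om^2}{\sinh2T}-\frac{d-1}{r}\,\Om\,p,\qquad \Om=\om^2+p^2 .
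\end{equation}
Introduce the function
\[
\Theta(\Om)=\Om\exp\Bigl(\frac{2\om^2}{3}\Bigl(\frac1\Om-1\Bigr)\Bigr),\qquad
\Theta'(\Om)=\frac{\Theta(\Om)}{\Om}\Bigl(1-\frac{2\om^2}{3\Om}\Bigr).
\]
It is increasing on $[\om^2,\infty)$, and $\Theta(1)=1$. From \eqref{rad} we obtain
\begin{equation}\label{integral}
\Bigl(\log\frac{\Theta(\Om)}{\tanh^2T}\Bigr)'=-\frac{2(d-1)\,p^2}{3\,r\,\Om}.
\end{equation}

\subsection{The line: proof of Proposition \ref{line}}

The initial condition in \eqref{ode} makes sense because $\om\le e^{-\ka^2/2}$, and it says that
$\tanh^2T(0)=\Theta(\om^2)$. The solution is even, analytic and strictly convex, so $T\ge T(0)$. By
\eqref{integral},
\begin{equation}\label{first}
\tanh^2T=\Theta(\Om).
\end{equation}
Hence $\Om<1$, that is $|p|<\ka$, and the solution is global. Set $\xi=1-\Om=\ka^2-p^2\in(0,\ka^2]$. Since
$\Theta'\ge1/3$ on $[\om^2,1]$, \eqref{first} gives $\xi\le3\sech^2T$. By convexity $T$ grows at least
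linearly, so $\ka-|p|$ decays exponentially and $T-\ka|x|$ is bounded. Thus $\xi$ and $y=e^{-2T}$ are
$O(e^{-2\ka|x|})$. By \eqref{rad}, $p'$ and $y'$ are of the form $y$ times an analytic function of
$(p,y)$. Therefore all the derivatives of $p$ and $y$ of positive order are $O(e^{-2\ka|x|})$. The same
decay for $V$ and its derivatives follows from \eqref{V1}.

\emph{Item 1.} In this paragraph ``analytic'' means analytic in $(\xi,\ka^2)$ near $(0,0)$. By
\eqref{first}, $\sech^2T=1-\Theta(1-\xi)=\xi h$, where $h$ is analytic and $h(0,0)=1/3$. Then \eqref{rad}
reads
\[
p'=\frac{3\,\Om^2\sech^2T}{(3\Om-2\om^2)\tanh T}=\xi H,\qquad H\text{ analytic},\quad H(0,0)=1 .
\]
Write $p=\ka\tanh\sigma$. Then $\xi=\ka^2\sech^2\sigma$ and $\sigma'=\ka H$, so that
$\sigma=\ka x(1+O(\ka^2))$. This gives the estimate on $\sech T$, and also $\xi\le4\ka^2e^{-\ka|x|}$ for small
$\ka$. Next, we have
\[
\Phi=\xi\bigl(3(1-\xi)h-1\bigr),\qquad \frac{B'}{B}=\frac{p\,\xi H}{1-\xi},\qquad
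\xi'=-2p\,\xi H,\qquad p^2=\ka^2-\xi .
\]
It follows that $V=\Phi+(B'/B)'+(B'/B)^2=\xi\,\Xi$, where $\Xi$ is analytic and $\Xi(0,0)=0$. In terms of
$z=\tanh\sigma\in(-1,1)$ this means
\[
V=\ka^4(1-z^2)\,\widetilde\Xi(z,\ka),\qquad z'=\ka(1-z^2)H,
\]
where $\widetilde\Xi$, $H$ and all their $z$-derivatives are bounded uniformly in $\ka$. Differentiating $n$
times gives the first bound in \eqref{small}.

\emph{Item 2.} Since $\om^2\le\Om$, we have $\Theta(\Om)\le(1-\xi)e^{2\xi/3}$. By \eqref{first},
\[
\Phi=3-4\xi-3(1-\xi)\Theta(\Om)\ge3-4\xi-3(1-\xi)^2e^{2\xi/3}.
\]
The function $\log(1-4\xi/3)-2\log(1-\xi)-2\xi/3$ vanishes at $\xi=0$, and its derivative
\[
\frac{2\xi(1-4\xi)}{3(3-4\xi)(1-\xi)}
\]
is positive on $(0,1/4)$. Hence $\Phi>0$ for $0<\xi\le\ka^2\le1/4$.\qed

\subsection{The plane: proof of Proposition \ref{plane}}

Set $q=r\Om p=r(p+p^3)$. The equation becomes $q'=6r\Om^2/\sinh2T$, with $q(0)=0$ and $T(0)=T_0$. Its
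integrated form has a solution near $r=0$, by a contraction argument for $p$ in the sup norm. This gives a
radial $C^2$ solution of the elliptic equation \eqref{prof}, which is then smooth. For $r>0$ we have $p>0$,
so $T\ge T_0$. By \eqref{integral}, $\Theta(\Om)\le\coth^2T_0$. Since $\Theta'\ge e^{-2/3}/3$ on $[1,\infty)$,
we deduce $p^2\le Ce^{-2T_0}$. In particular the solution is global, and
\begin{equation}\label{q}
12\,re^{-2T}\le q'\le C\,re^{-2T},\qquad \frac pr\le\frac q{r^2}\le Ce^{-2T_0}.
\end{equation}

If $q\le1$ for all $r$, then $p\le1/r$, so that $r^2e^{-2T}$ is bounded below for $r\ge1$. By \eqref{q}, $q$
would be unbounded, a contradiction. As $q$ is increasing, there is $\vartheta>0$ such that
$q\ge1+2\vartheta$, and hence $p\ge(1+\vartheta)/r$, for all large $r$. Thus $e^{-T}=O(r^{-1-\vartheta})$. Using
\eqref{q} again, $q$ is bounded and $p=O(1/r)$.

Finally,
\[
\frac{\Delta B}{B}=\frac{p'^2+pp''+pp'/r}{\Om}-\frac{p^2p'^2}{\Om^2}.
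\]
By \eqref{rad} and its derivative, $|p'|+|pp''|\le C(p/r+e^{-2T})$. Hence $|V|\le C(p^2+p/r+e^{-2T})$, and both
bounds on $V$ follow.\qed

\section{The profile system}\label{wellsec}

In this section we prove Proposition \ref{system}.

\subsection{Rescaling}

Set $X=\e x$ and
\[
T=S(X)-\log\e,\qquad\delta=\e^2D(X),\qquad V=\e^2v(X).
\]
Until the last subsection, derivatives are taken with respect to $X$. Define
\[
s=|\nabla S|^2-1,\qquad Y=e^{-2S},\qquad Z=-\tfrac12s-12Y .
\]
Then $\beta^2=1+\e^2s/2$ and $\rho=\e^2\hat\rho$, where
\[
\hat\rho=-D-\frac{s}{2(1+\beta)}-\frac{2\beta Y}{1-\e^2Y}.
\]
The system \eqref{sys} becomes
\begin{align*}
&\Delta S+\frac{\e^2\,\nabla s\cdot\nabla S}{2\beta^2}=6\beta\hat\rho,\\
&v=\frac{\e^2\Delta s}{4\beta^2}-\frac{\e^4|\nabla s|^2}{16\beta^4}-\frac s2-\frac{12\beta^2Y}{(1-\e^2Y)^2}-3\e^2\hat\rho^2,\\
&\bigl(1-\tfrac12\e^2\Delta\bigr)D=v+\tfrac12\e^2D\,(3D-v-\e^2D^2).
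\end{align*}
We use the second equation to eliminate $v$ from the third. By Taylor's formula in the variables
$(\e^2s,\e^2Y,\e^2D)$, the three equations take the form
\begin{equation}\label{three}
\Delta S+6D+\tfrac32s+12Y=\e^2R_1,\qquad v=Z+\e^2R_2,\qquad\bigl(1-\tfrac12\e^2\Delta\bigr)D=Z+\e^2R_3 .
\end{equation}
Each $R_i$ is a finite sum of terms $F(\e^2,\e^2s,\e^2Y,\e^2D)\,M$, where $F$ is analytic near the origin and
$M$ is one of the following:
\begin{itemize}\itemsep0em
\item a product of two factors, possibly equal, taken from $s,Y,D$;
\item $\nabla s\cdot\nabla S$, which occurs only in $R_1$;
\item $\Delta s$ or $|\nabla s|^2$, which occur only in $R_2$ and $R_3$.
\end{itemize}
Setting $D=Z+E$, we are left with
\begin{equation}\label{two}
\Delta S-\tfrac32s-60Y=-6E+\e^2R_1,\qquad
\bigl(1-\tfrac12\e^2\Delta\bigr)E=\e^2\bigl(\tfrac12\Delta Z+R_3\bigr).
\end{equation}
For $\e=0$ these equations say that $E=0$ and that $e^{-3S/2}$ solves \eqref{gs}. We therefore perturb from
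$S_0=-\frac23\log w$, and we denote by $s_0,Y_0,Z_0$ the corresponding values of $s,Y,Z$.

\subsection{Function spaces and linear estimates}

\begin{defi}[\textbf{Weighted spaces}]
Let $m(X)=\cosh X$ if $d=1$, and $m(X)=1+|X|^2$ if $d=2,3$. For $k\ge0$ set
\[
\|f\|_k=\sup_{X\in\R^d}m(X)\,\|f\|_{C^{k,1/2}(B(X,1))}.
\]
We denote by $\CC^k$ the space of radial functions with $\|f\|_k<\infty$, and by $\TT^k$ the space of radial
functions with $\|\tau\|_{\TT^k}=\sup|\tau|+\|\nabla\tau\|_{k+1}<\infty$. For $d=1$, radial means even.
\end{defi}

The following two lemmata are proved in Appendix \ref{app}.

\begin{lemma}\label{base}
The field $\nabla S_0$ and all its derivatives are bounded, and $s_0=O(m^{-1/2})$. The functions $Y_0$ and
$\nabla s_0$, with all their derivatives, are $O(1/m)$. If $d=1$, then $Z_0=0$. If $d=2,3$, then
\[
Z_0(X)=-\frac{d-1}{3|X|}+O(|X|^{-2}).
\]
\end{lemma}

\begin{lemma}\label{inverse}
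The operator $L=\Delta-3\nabla S_0\cdot\nabla+120Y_0$ has a linear right inverse $L^{-1}$, which is bounded
from $\CC^0$ to $\TT^0$ and from $\CC^1$ to $\TT^1$.
\end{lemma}

We also need the operator $G_\e=(1-\frac12\e^2\Delta)^{-1}$. It is the convolution with $\e^{-d}g(\cdot/\e)$,
where the Bessel kernel $g$ decays at the exponential rate $\sqrt2$, so that
$\int(|g|+|\nabla g|)e^{|X|}dX<\infty$. A translation by $X'$ multiplies $\|\cdot\|_0$ by at most $Ce^{|X'|}$.
Hence, for $0<\e\le1$,
\begin{equation}\label{G}
\|G_\e f\|_0\le C\|f\|_0,\qquad\|G_\e f\|_1\le C\e^{-1}\|f\|_0 .
\end{equation}

\subsection{The fixed point argument}

Write $S=S_0+\tau$. Then \eqref{two} holds provided that
\begin{equation}\label{fix}
\tau=L^{-1}\bigl(Q(\tau)-6E+\e^2R_1\bigr),\qquad E=\e^2G_\e\bigl(\tfrac12\Delta Z+R_3\bigr),
\end{equation}
where $Q(\tau)=\frac32|\nabla\tau|^2+60Y_0(e^{-2\tau}-1+2\tau)$.

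Let $(\tau,E)$ vary in the unit ball of $\TT^1\times\CC^1$. By Lemma \ref{base}, the functions
\[
s-s_0=2\nabla S_0\cdot\nabla\tau+|\nabla\tau|^2,\qquad Y=Y_0e^{-2\tau},\qquad Z-Z_0
\]
belong to $\CC^2$, and $D-Z_0\in\CC^1$. They are bounded and Lipschitz functions of $(\tau,E)$ with values in these spaces.
Again by Lemma \ref{base}, any product of two factors taken from $s,Y,D$ belongs to $\CC^1$, and so does
$\nabla s\cdot\nabla S$. The functions $\Delta s$, $|\nabla s|^2$ and $\Delta Z$ belong to $\CC^0$. From the
structure of the remainders we conclude that, on the unit ball and uniformly for small $\e$,
\begin{equation}\label{lip}
R_1\in\CC^1\quad\text{and}\quad R_2,\,R_3,\,\Delta Z\in\CC^0\quad\text{are bounded and Lipschitz in }(\tau,E).
\end{equation}
Moreover $Q(0)=0$, and $Q:\TT^1\to\CC^1$ has Lipschitz constant at most $C\lambda$ on the ball of radius
$\lambda\le1$.

Let $A\ge1$ be a bound for the norm of $L^{-1}:\CC^1\to\TT^1$, and equip $\TT^1\times\CC^1$ with the norm
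$\|\tau\|_{\TT^1}+12A\|E\|_1$. By \eqref{G} and \eqref{lip}, the map defined by the right-hand sides of
\eqref{fix} sends the origin to a point of norm at most $C_1\e$. On the ball of radius $\lambda$ its
Lipschitz constant is at most $\frac12+C\lambda+C\e$. For $\lambda=4C_1\e$ and small $\e$ this constant is
at most $3/4$, and the ball is mapped into itself. Hence \eqref{fix} has a solution with
$\|\tau\|_{\TT^1}+\|E\|_1\le C\e$.

The estimates improve in the weaker norms. By \eqref{fix} and the first bound in \eqref{G},
$\|E\|_0\le C\e^2$. Since $\|Q(\tau)\|_0\le C\e^2$, Lemma \ref{inverse} gives
\begin{equation}\label{better}
\|\tau\|_{\TT^0}\le C\e^2,\qquad\text{and hence}\qquad\|v-Z_0\|_0\le\|Z-Z_0\|_0+\e^2\|R_2\|_0\le C\e^2 .
\end{equation}

\subsection{End of the proof of Proposition \ref{system}}

We return to the variable $x$. Items 1 and 2 follow from \eqref{better} and Lemma \ref{base}, since $w$ is
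bounded and $s,D$ vanish at infinity. By \eqref{better},
\[
|V(x)-\e^2Z_0(\e x)|\le\frac{C\e^4}{m(\e x)},
\]
and item 3 follows from Lemma \ref{base}.

It remains to prove smoothness. We have $T\in C^{3,1/2}$, and $E\in C^{2,1/2}$ by \eqref{two} and Schauder's
estimates. So $\delta\in C^{2,1/2}$, and \eqref{sys} holds in the classical sense. Suppose that, locally,
$T\in C^{n+1,1/2}$ and $\delta\in C^{n,1/2}$ for some $n\ge2$. Equation \eqref{sysa} reads
\[
\beta^2\Delta T+\sum_{i,j}\partial_iT\,\partial_jT\,\partial_{ij}T=6\beta^3\rho .
\]
It is elliptic, with coefficients and right-hand side in $C^{n,1/2}$, so $T\in C^{n+2,1/2}$. Then
$V\in C^{n-1,1/2}$ by \eqref{sysb}, and $\delta\in C^{n+1,1/2}$ by \eqref{sysc}. By induction the three functions
are smooth.\qed

\appendix
\section{Two lemmata on the ground state}\label{app}

We use the following classical facts. The exponent $7/3$ is subcritical for $d\le3$, and \eqref{gs} has a
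smooth positive radial solution in $H^1(\R^d)$ \cite{BL}, which is unique \cite{Kw}. As $R=|X|\to\infty$ it
satisfies \cite{GNN}
\begin{equation}\label{asym}
R^{(d-1)/2}e^{3R/2}\,w\to c>0,\qquad w'/w\to-3/2 .
\end{equation}
The kernel in $L^2(\R^d)$ of $L_+=-\Delta+\frac94-210\,w^{4/3}$ is spanned by
$\partial_1w,\dots,\partial_dw$; see refs.~\cite{Kw} and \cite[Lemma 2.1]{CGNT}. The essential spectrum of
$L_+$ is $[9/4,\infty)$, so $L_+$ is an isomorphism from radial $H^2$ to radial $L^2$. Note also that
$Y_0=w^{4/3}\le Ce^{-2R}$.

\begin{proof}[Proof of Lemma \ref{base}]
If $d=1$, then $S_0'=\tanh X$, $s_0=-\sech^2X$ and $Y_0=\sech^2X/24$, and all the claims follow. Let
$d=2,3$ and $q=S_0'(R)$. Then $q\to1$ by \eqref{asym}, and
\begin{equation}\label{ric}
q'=\tfrac32(q^2-1)-\frac{d-1}{R}\,q+60Y_0,\qquad Y_0'=-2qY_0 .
\end{equation}
In particular all the derivatives of $q$ are bounded for $R\ge1$, and those of $Y_0$ are $O(e^{-2R})$.

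If a bounded function solves $f'=\alpha f+O(R^{-j})$, with $\alpha\ge1$ for large $R$, then $f=O(R^{-j})$, as
one sees by integrating from infinity. Applying this to $f=q-1$, with $\alpha=\frac32(q+1)$, gives
$q-1=O(1/R)$. Differentiating \eqref{ric} $n\ge1$ times we find, by induction on $n$,
\[
q^{(n+1)}=\Bigl(3q-\frac{d-1}{R}\Bigr)q^{(n)}+O(R^{-2}),\qquad\text{and hence}\qquad q^{(n)}=O(R^{-2}).
\]
This proves the bounds on $\nabla S_0$ and $s_0=q^2-1$. Finally \eqref{ric} gives
$\frac32s_0=(d-1)/R+O(R^{-2})$, which is the claim on $Z_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inverse}]
Since $L\tau=w^{-2}\dive(w^2\nabla\tau)+120Y_0\tau$, equation \eqref{gs} gives $wL\tau=-L_+(w\tau)$. For
$f\in\CC^k$, with $k=0,1$, define
\[
\psi=-L_+^{-1}(wf),\qquad L^{-1}f=\tau=\psi/w .
\]
As $d\le3$, we have $\sup|\psi|\le C\|\psi\|_{H^2}\le C\|f\|_0$. By Schauder's estimates, $\psi$ is bounded by
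$C\|f\|_k$ in $C^{k+2,1/2}$ on every unit ball. This controls $\tau$ for $R\le3$.

For $R\ge1$ set $\mu=R^{d-1}w^2$. Then $(\mu\tau')'=\mu\,(f-120Y_0\tau)$, and
$\mu\tau'=R^{d-1}(w\psi'-w'\psi)$ vanishes at infinity. Therefore
\begin{equation}\label{tauprime}
\tau'(R)=-\int_R^\infty\frac{\mu(R')}{\mu(R)}\,(f-120Y_0\tau)(R')\,dR',\qquad
\frac{\mu(R')}{\mu(R)}\le Ce^{-3(R'-R)},
\end{equation}
where the inequality follows from \eqref{asym}. Since $Y_0|\tau|=w^{1/3}|\psi|\le Ce^{-R/2}\|f\|_0$, we obtain
$|\tau'|\le C(1/m+e^{-R/2})\|f\|_0$. This is integrable, so $\sup|\tau|\le C\|f\|_0$. Then
$Y_0|\tau|\le C\|f\|_0/m$, and \eqref{tauprime} gives $|\tau'|\le C\|f\|_0/m$. The weighted H\"older bounds
on the higher derivatives now follow from Lemma \ref{base} and the equation
\[
\tau''=f-120Y_0\tau+\Bigl(3S_0'-\frac{d-1}{R}\Bigr)\tau' .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small\itemsep0em
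\bibitem{AKNS} M.J.~Ablowitz, D.J.~Kaup, A.C.~Newell, H.~Segur, \emph{Method for solving the sine-Gordon equation}, Phys. Rev. Lett. 30 (1973), 1262--1264.
\bibitem{BC} D.~Bambusi, S.~Cuccagna, \emph{On dispersion of small energy solutions to the nonlinear Klein Gordon equation with a potential}, Amer. J. Math. 133 (2011), 1421--1468.
\bibitem{BL} H.~Berestycki, P.-L.~Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{BMW} B.~Birnir, H.P.~McKean, A.~Weinstein, \emph{The rigidity of sine-Gordon breathers}, Comm. Pure Appl. Math. 47 (1994), 1043--1051.
\bibitem{BCLS} C.~Blank, M.~Chirilus-Bruckner, V.~Lescarret, G.~Schneider, \emph{Breather solutions in periodic media}, Comm. Math. Phys. 302 (2011), 815--841.
\bibitem{CT} F.~Cariello, M.~Tabor, \emph{Painlev\'e expansions for nonintegrable evolution equations}, Physica D 39 (1989), 77--94.
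\bibitem{CGNT} S.-M.~Chang, S.~Gustafson, K.~Nakanishi, T.-P.~Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007), 1070--1111.
\bibitem{CMS} S.~Cuccagna, M.~Maeda, S.~Scrobogna, \emph{Small energy stabilization for 1D nonlinear Klein Gordon equations}, arXiv:2206.08012.
\bibitem{DHN} R.F.~Dashen, B.~Hasslacher, A.~Neveu, \emph{Particle spectrum in model field theories from semiclassical functional integral techniques}, Phys. Rev. D 11 (1975), 3424--3450.
\bibitem{D} J.~Denzler, \emph{Nonpersistence of breather families for the perturbed sine Gordon equation}, Comm. Math. Phys. 158 (1993), 397--430.
\bibitem{GNN} B.~Gidas, W.-M.~Ni, L.~Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.
\bibitem{GGSZ} O.M.L.~Gomide, M.~Guardia, T.M.~Seara, C.~Zeng, \emph{On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic splitting}, arXiv:2107.14566.
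\bibitem{HOR} J.~Henninger, S.~Ohrem, W.~Reichel, \emph{Breather solutions for semilinear wave equations}, arXiv:2505.13336.
\bibitem{HR} A.~Hirsch, W.~Reichel, \emph{Real-valued, time-periodic localized weak solutions for a semilinear wave equation with periodic potentials}, arXiv:1709.08443.
\bibitem{KM1} M.~Kowalczyk, Y.~Martel, \emph{Asymptotic analysis of small energy breathers for the nonlinear Klein-Gordon equation}, arXiv:2511.20553.
\bibitem{KM2} M.~Kowalczyk, Y.~Martel, \emph{Asymptotic analysis of breathers of the $\phi^4$ equation near the constant solution}, arXiv:2612.39696.
\bibitem{KMM} M.~Kowalczyk, Y.~Martel, C.~Mu\~noz, \emph{Nonexistence of small, odd breathers for a class of nonlinear wave equations}, arXiv:1607.06421.
\bibitem{Kw} M.K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{Lu} N.~Lu, \emph{Small generalized breathers with exponentially small tails for Klein-Gordon equations}, arXiv:1307.6387.
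\bibitem{Ma} Y.-C.~Ma, \emph{The perturbed plane-wave solutions of the cubic Schr\"odinger equation}, Stud. Appl. Math. 60 (1979), 43--58.
\bibitem{MS} R.~Mandel, D.~Scheider, \emph{Variational methods for breather solutions of nonlinear wave equations}, arXiv:2009.02028.
\bibitem{Mo} J.~Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. 169 (1967), 136--176.
\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics, IV}, Academic Press, 1978.
\bibitem{Sch} D.~Scheider, \emph{Breather solutions of the cubic Klein-Gordon equation}, arXiv:2001.04108.
\bibitem{SK} H.~Segur, M.D.~Kruskal, \emph{Nonexistence of small-amplitude breather solutions in $\phi^4$ theory}, Phys. Rev. Lett. 58 (1987), 747--750.
\bibitem{Si} I.M.~Sigal, \emph{Non-linear wave and Schr\"odinger equations, I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. 153 (1993), 297--320.
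\bibitem{SW} A.~Soffer, M.I.~Weinstein, \emph{Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136 (1999), 9--74.
\bibitem{WTC} J.~Weiss, M.~Tabor, G.~Carnevale, \emph{The Painlev\'e property for partial differential equations}, J. Math. Phys. 24 (1983), 522--526.
\end{thebibliography}

\end{document}
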